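\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Permutation Snarks and Cycle Double Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
{\bf Abstract.} A \emph{permutation snark} is a cubic graph that is not 3-edge-colourable and has a 2-factor formed by two chordless cycles. Brinkmann, Goedgebeur, H\"agglund, and Markstr\"om found that for permutation snarks on at most 36 vertices no cycle double cover contains both of these cycles, and asked whether this is always so. We show that it is not. For every $n \equiv 2 \pmod 8$ with $n \ge 42$ we describe a cyclically 5-edge-connected permutation snark of order $n$ in which the two cycles together form a member of a 5-cycle double cover. By published computations, 42 is the least possible order. Our graph of this order has only one 2-factor formed by two chordless cycles.
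\end{minipage}
\end{center}

\vspace{8mm}

\section{Introduction}

A \emph{permutation $2$-factor} of a cubic graph is a 2-factor consisting of two chordless cycles. Every other edge joins the two cycles and is called a \emph{spoke}. A cubic graph that has a permutation 2-factor but no 3-edge-colouring is a \emph{permutation snark}. The smallest example is the Petersen graph, which has a second well-known property: no cycle double cover of it contains both cycles of a permutation 2-factor.

This second property implies that there is no 3-edge-colouring. Indeed, let $F$ be a 2-factor of a 3-edge-coloured cubic graph, and let $F_1,F_2,F_3$ be the three 2-coloured 2-factors. Then $F$ and the symmetric differences $F \triangle F_1$, $F \triangle F_2$, $F \triangle F_3$ cover every edge exactly twice. Here we are concerned with the converse implication for permutation 2-factors.

So far, the two properties have appeared together. Zhang~\cite{Zh97} conjectured that the Petersen graph is the only cyclically 5-edge-connected permutation snark. Jackson~\cite{Ja93} conjectured that in any other cyclically 5-edge-connected cubic graph, every set of disjoint cycles extends to a cycle double cover. Brinkmann, Goedgebeur, H\"agglund, and Markstr\"om~\cite{BGHM13} refuted both conjectures with the same twelve graphs of order 34. They determined all permutation snarks on at most 36 vertices, found that their permutation 2-factors never lie in a cycle double cover, and asked whether this holds for every permutation snark.

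H\"agglund and Hoffmann-Ostenhof~\cite{HH17} then constructed infinitely many cyclically 5-edge-connected permutation snarks, and proved that the permutation 2-factors given by their construction lie in no cycle double cover. M\'a\v{c}ajov\'a and \v{S}koviera~\cite{MS19} obtained cyclically 5-edge-connected permutation snarks of every order $n \equiv 2 \pmod 8$ with $n \ge 34$. For recent computational results we refer to Goedgebeur, Renders, and Van Overberghe~\cite{GRV}.

We answer the question from~\cite{BGHM13} in the negative. In Section~\ref{sect:ring} we construct permutation snarks from small cells and give, explicitly, a 5-cycle double cover having the permutation 2-factor as a member. In Section~\ref{sect:orders} we prove that these graphs are cyclically 5-edge-connected and discuss their orders. We also show that our smallest example has a unique permutation 2-factor, so the answer remains negative even if one is free to choose the 2-factor. Section~\ref{sect:last} contains open problems. The construction and its verification do not require a computer.

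Our building blocks are classical. The Petersen graph minus two adjacent vertices occurs in Isaacs' dot product~\cite{Is75}. The Petersen graph minus a path on three vertices is the block of Loupekine's snarks and the inverter of Holyer~\cite{Ho81}. Permutation snarks are assembled from pieces of this kind in~\cite{HH17,MS19} as well, and our starting graph is one of the twelve graphs from~\cite{BGHM13}. We do not claim that our snarks lie outside all known families; what is new are the covers.

We use the following terminology. A \emph{cycle} is a connected 2-regular graph. A \emph{cycle double cover} of a cubic graph is a family of cycles covering every edge exactly twice. A \emph{$5$-cycle double cover} is a family of five 2-regular subgraphs, its \emph{members}, covering every edge exactly twice; the components of the members then form a cycle double cover. Given a partition $(X,Y)$ of the vertex set, an edge is \emph{crossing} if it joins $X$ to $Y$, and the partition is \emph{cyclic} if both $X$ and $Y$ contain a cycle. A graph is \emph{cyclically $5$-edge-connected} if every cyclic partition has at least five crossing edges. The colours of a 3-edge-colouring are the non-zero elements of $\mathbb{Z}_2 \times \mathbb{Z}_2$, so three colours are pairwise distinct if and only if their sum is~0.

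\section{A ring of four cells}
\label{sect:ring}

We write the Petersen graph as the union of the cycles $a_0a_1a_2a_3a_4$ and $b_0b_1b_2b_3b_4$ and the edges $a_jb_{2j}$, indices modulo 5. A \emph{cell} is obtained by deleting $a_0$ and $b_0$ and cutting the edge $a_3a_4$. Thus a cell has eight vertices, the edges
\[ a_1a_2,\quad a_2a_3,\quad b_1b_2,\quad b_2b_3,\quad b_3b_4, \]
the four \emph{spokes}
\[ a_1b_2,\quad a_2b_4,\quad a_3b_1,\quad a_4b_3, \]
and six dangling edges, which we name as follows:
\[ r \text{ at } a_1, \qquad x \text{ at } a_3, \qquad y \text{ and } z \text{ at } a_4, \qquad p \text{ at } b_1, \qquad q \text{ at } b_4. \]
The spoke $a_4b_3$ is also called $d$. When a 3-edge-colouring is given, the name of an edge also stands for its colour.

\begin{lemma}\label{lem:cell}
Every $3$-edge-colouring of a cell has the following properties.
\begin{enumerate}
\item[(i)] If $p \ne q$, then $z = x+y$ and $r = p+q$.
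\item[(ii)] If $x = y$, then $p = q$ and $r = z$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $a_4$ we have $d = y+z$. Summing over the other seven vertices gives
\begin{equation}\label{eq:parity}
r + x + d + p + q = 0.
\end{equation}
Assume that $p \ne q$ and $x \ne d$. In the Petersen graph, keep the colours of the edges inside the cell, and give
\[ a_0a_1,\ a_3a_4,\ a_4a_0,\ b_0b_1,\ b_4b_0,\ a_0b_0 \qquad \text{the colours} \qquad r,\ x,\ x+d,\ p,\ q,\ p+q, \]
respectively. All colours are non-zero and sum to 0 at every vertex; at $a_0$ this is~\eqref{eq:parity}. But the Petersen graph is not 3-edge-colourable. Hence $p \ne q$ implies $x = d$, that is, $z = x+y$, and then~\eqref{eq:parity} yields $r = p+q$. This proves (i).

If $x = y$, then $z \ne x+y$, so $p = q$ by (i). Now~\eqref{eq:parity} reads $r + z = 0$.
\end{proof}

For every integer $k \ge 4$ we define a cubic graph $G_k$ of order $8k+2$. Take two adjacent vertices $u,w$ and $k$ disjoint cells. The vertices of cell $i$ are denoted by $a^i_j$ and $b^i_j$, and its named edges by $r_i, x_i$, and so on. To \emph{join} two dangling edges is to merge them into one edge, which keeps both names.

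Cells $1,2,3,4$ form the \emph{ring}, and in statements about the ring we take indices modulo 4. We perform the following steps.

\smallskip

\noindent 1. In the ring, join $p_i$ to $x_{i+1}$ and $q_i$ to $y_{i+1}$ for every $i$.\\[1mm]
2. Join $z_2$ to $z_4$, and attach $r_1$ and $r_3$ to $u$.\\[1mm]
3. If $k = 4$, join $z_1$ to $z_3$, and attach $r_2$ and $r_4$ to $w$.\\[1mm]
4. If $k \ge 5$, join $x_5,y_5,p_5$ to $r_2,r_4,z_3$, respectively. For $6 \le i \le k$, join $x_i,y_i,p_i$ to $r_{i-1},z_{i-1},q_{i-1}$, respectively. Finally, join $q_k$ to $z_1$, and attach $r_k$ and $z_k$ to $w$.

\smallskip

Let $F_k$ be the 2-factor obtained by deleting $uw$ and the spokes of all cells.

\begin{lemma}\label{lem:snark}
For every $k \ge 4$, the graph $G_k$ is a permutation snark with permutation $2$-factor $F_k$.
\end{lemma}

\begin{proof}
For every cell $i$ of the ring, $F_k$ contains the path
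\[ H_i := a^i_1\, a^i_2\, a^i_3\; b^{i-1}_1\, b^{i-1}_2\, b^{i-1}_3\, b^{i-1}_4\; a^i_4 . \]
Writing $H_i^{-1}$ for the reverse of $H_i$, the components of $F_k$ are the two cycles
\begin{align*}
C &:= u\; H_3\; (b^5_1b^5_2b^5_3b^5_4) \ldots (b^k_1b^k_2b^k_3b^k_4)\; H_1^{-1}\; u,\\
D &:= w\; a^k_4 \ldots a^5_4\; H_4\; H_2^{-1}\; (a^5_3a^5_2a^5_1) \ldots (a^k_3a^k_2a^k_1)\; w,
\end{align*}
where for $k=4$ the vertices outside the ring, other than $u$ and $w$, are omitted. In each cell the $a$-vertices lie on one of these cycles and the $b$-vertices on the other. Moreover, $u$ lies on $C$ and $w$ on $D$. Hence $F_k$ is a permutation 2-factor.

Assume that $G_k$ has a 3-edge-colouring. For the cells of the ring, put
\[ s_i := p_i + q_i = x_{i+1} + y_{i+1}. \]
By Lemma~\ref{lem:cell}(ii), $s_i = 0$ implies $s_{i+1} = 0$. So there are only two cases.

\smallskip \noindent Case 1. All $s_i$ are non-zero. By Lemma~\ref{lem:cell}(i) we have $r_i = s_i = z_{i+1}$ throughout the ring. Thus $r_1 = z_2 = z_4 = r_3$.

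\smallskip \noindent Case 2. All $s_i$ are zero. By Lemma~\ref{lem:cell}(ii) we have $r_i = z_i$ throughout the ring. In particular, $r_2 = z_2 = z_4 = r_4$. If $k \ge 5$, this means that $x_5 = y_5$. Applying Lemma~\ref{lem:cell}(ii) to cells $5, \ldots, k$ in turn, we obtain $p_i = q_i$ and $r_i = z_i$ for each of them, whence $z_3 = z_1$. For $k = 4$ the last equality holds by construction. Thus $r_1 = z_1 = z_3 = r_3$.

\smallskip

In both cases two edges at $u$ have the same colour, a contradiction.
\end{proof}

We now turn to the covers. Colour the edges of $F_k$, but not the spokes, with $1,2,3,4$. The \emph{palette} of a vertex is the set of colours on its two edges in $F_k$. We call such a colouring \emph{compatible} if every palette has two elements and the two ends of every spoke have the same palette.

\begin{lemma}\label{lem:cover}
For every $k \ge 5$, the $2$-factor $F_k$ is a member of a $5$-cycle double cover of $G_k$.
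\end{lemma}

\begin{proof}
We first give a compatible colouring. Cells $1,\ldots,5$ are coloured as in Table~\ref{table:colouring}.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccc|cc|ccccc}
Cell & $r$ & $a_1a_2$ & $a_2a_3$ & $x$ & $y$ & $z$ & $p$ & $b_1b_2$ & $b_2b_3$ & $b_3b_4$ & $q$\\
\hline
1 & 1 & 2 & 1 & 4 & 1 & 2 & 4 & 1 & 2 & 1 & 2\\
2 & 1 & 2 & 1 & 4 & 2 & 1 & 4 & 1 & 2 & 1 & 2\\
3 & 2 & 3 & 2 & 4 & 2 & 3 & 4 & 2 & 3 & 2 & 3\\
4 & 3 & 1 & 3 & 4 & 3 & 1 & 4 & 3 & 1 & 3 & 1\\
5 & 1 & 2 & 3 & 1 & 3 & 2 & 3 & 1 & 2 & 3 & 2
\end{tabular}
\caption{The colouring of the first five cells.}
\label{table:colouring}
\end{table}

Edges that occur twice in the table receive the same colour both times. Indeed, in the ring all $p_i$ and $x_i$ have colour 4, and both $(q_1,q_2,q_3,q_4)$ and $(y_2,y_3,y_4,y_1)$ are coloured $(2,2,3,1)$. Furthermore, the edges $z_2=z_4$ and $r_2=x_5$ have colour 1, while $r_4=y_5$ and $z_3=p_5$ have colour 3.

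Two paths remain to be treated. The subpath of $D$ from $a^5_1$ through $w$ to $a^5_4$ has $4(k-5)+2$ edges, the first being $r_5$ and the last $z_5$. We colour it $1,2,\ldots,1,2$. The subpath of $C$ from $b^5_4$ to $a^1_4$ avoiding $u$ has $4(k-5)+1$ edges, the first being $q_5$ and the last $z_1$. We colour it $2,1,\ldots,1,2$. Both choices agree with Table~\ref{table:colouring}.

The vertices $u$ and $w$, and all vertices of cells $6,\ldots,k$, have palette $\{1,2\}$. The remaining palettes are read off from Table~\ref{table:colouring}:
\begin{center}
\begin{tabular}{c|cccc}
Cell & $a_1$ and $b_2$ & $a_2$ and $b_4$ & $a_3$ and $b_1$ & $a_4$ and $b_3$\\
\hline
1 & $\{1,2\}$ & $\{1,2\}$ & $\{1,4\}$ & $\{1,2\}$\\
2 & $\{1,2\}$ & $\{1,2\}$ & $\{1,4\}$ & $\{1,2\}$\\
3 & $\{2,3\}$ & $\{2,3\}$ & $\{2,4\}$ & $\{2,3\}$\\
4 & $\{1,3\}$ & $\{1,3\}$ & $\{3,4\}$ & $\{1,3\}$\\
5 & $\{1,2\}$ & $\{2,3\}$ & $\{1,3\}$ & $\{2,3\}$
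\end{tabular}
\end{center}
So the colouring is compatible.

For $j \in \{1,2,3,4\}$, let $Q_j$ consist of the edges of $F_k$ of colour $j$ and the spokes whose ends have $j$ in their palette. A vertex is incident with two edges of $Q_j$ if $j$ lies in its palette, and with none otherwise. Hence $Q_j$ is 2-regular. Every edge of $F_k$ lies in exactly one $Q_j$ and every spoke in exactly two. Therefore $F_k,Q_1,Q_2,Q_3,Q_4$ is a 5-cycle double cover.
\end{proof}

\section{Connectivity and orders}
\label{sect:orders}

The seven vertices of a cell other than $a_4$ induce a graph which we call the \emph{core} of the cell. It is the union of the three internally disjoint paths
\[ P_0 := a_2a_1b_2, \qquad P_1 := a_2a_3b_1b_2, \qquad P_2 := a_2b_4b_3b_2, \]
and the edges leaving it are $r,x,p,q,d$.

\subsection{The general case}

\begin{lemma}\label{lem:conn}
For every $k \ge 4$, the graph $G_k$ is cyclically $5$-edge-connected.
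\end{lemma}

\begin{proof}
We use induction on $k$. Assume that $G_k$ has a cyclic partition $(X,Y)$ with at most four crossing edges, and choose it with as few as possible. Then
\begin{center}
$(\ast)$\quad no vertex is incident with two crossing edges,
\end{center}
since such a vertex lies on no cycle within its own side, and moving it to the other side would reduce the number of crossing edges.

Let first $k = 4$. Let $A$ be the 8-cycle $a^1_3b^1_1a^2_3b^2_1 \ldots a^4_3b^4_1$ and $B$ the 12-cycle $a^1_4b^1_3b^1_4 \ldots a^4_4b^4_3b^4_4$. The remaining edges are the chords $a^1_4a^3_4$ and $a^2_4a^4_4$ of $B$, and the edges of a tree $T$ containing every vertex except the four $a^i_4$. We call the eight vertices $a^i_2$ and $b^i_2$ \emph{middle} vertices. Each of them is adjacent to a vertex of $A$, to a vertex of $B$, and to $a^i_1$.

If both $A$ and $B$ contain crossing edges, then each contains two and $T$ contains none. This is impossible, as $V(A) \subset V(T)$. So we may write $\{A,B\} = \{Z,Z'\}$ and assume that $V(Z) \subset X$. If also $V(Z') \subset X$, then by $(\ast)$ the middle vertices, the vertices $a^i_1$, and finally $u$ and $w$ lie in $X$, so $Y$ is empty. If $V(Z') \subset Y$, then the eight disjoint paths from $A$ to $B$ through the middle vertices give eight crossing edges. Hence $Z'$ contains at least two crossing edges, and $T$ at most two.

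Each $a^i_1$ is joined to $Z$ by three edge-disjoint paths in $T$: one through $a^i_2$, one through $b^i_2$, and one through $u$ or $w$ and another cell. So $a^i_1 \in X$. By $(\ast)$, the middle vertices, $u$, and $w$ lie in $X$ as well, so $Y \subset V(Z')$. Every cycle of $G_4[V(Z')]$ has at least four vertices adjacent to middle vertices. As $Y$ contains such a cycle, $T$ has at least four crossing edges, a contradiction.

\smallskip

Let now $k \ge 5$. The graph $G_k$ arises from $G_{k-1}$ by subdividing three edges $f,g,g'$ and adding the four spokes of cell $k$. Here $f$ is the edge $z_1$ of $G_{k-1}$, while $g$ and $g'$ are the two edges of $D$ at $w$. Each new spoke joins a vertex subdividing $f$ to a vertex subdividing $g$ or $g'$.

In $G_{k-1}$ the ends of $f$ lie on $C$. Their neighbours on $D$ are $b^1_3$ and $b^3_3$ if $k=5$, and $b^1_3$ and $a^{k-1}_2$ if $k \ge 6$. None of these is an end of $g$ or $g'$. Thus no end of $f$ is equal or adjacent to an end of $g$ or $g'$.

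The restriction of $(X,Y)$ to $G_{k-1}$ has at most four crossing edges. By induction, we may assume that $Y_0 := Y \cap V(G_{k-1})$ induces a forest in $G_{k-1}$. In a cubic graph, an induced forest with $s$ vertices and $c$ components is left by $s+2c$ edges. So $Y_0$ is empty, a single vertex, or a pair of adjacent vertices.

Suppose that $Y_0 \ne \emptyset$. At least three edges of $G_{k-1}$ leave $Y_0$, and each accounts for a crossing edge of $G_k$. Therefore no vertex of $Y$ subdivides an edge having both ends in $X$, as this would give two further crossing edges. A cycle within $Y$ must use a new spoke. Hence both $f$ and one of $g,g'$ have an end in $Y_0$. These ends are equal or adjacent, a contradiction.

So $Y$ is contained in cell $k$. By $(\ast)$ it avoids $a^k_4$ and induces a subgraph of the core of minimum degree at least 2. This subgraph is a 5-cycle, the 6-cycle $P_1 \cup P_2$, or the whole core. These are left by five, six, and five edges, respectively, which is the final contradiction.
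\end{proof}

From Lemmas~\ref{lem:snark}, \ref{lem:cover}, and~\ref{lem:conn} we obtain our main result.

\begin{theorem}\label{thm:main}
For every $n \equiv 2 \pmod 8$ with $n \ge 42$ there exists a cyclically $5$-edge-connected permutation snark of order $n$ with a permutation $2$-factor that is a member of a $5$-cycle double cover. In particular, both cycles of this $2$-factor lie in a common cycle double cover.
\end{theorem}

By the computations in~\cite{BGHM13}, no permutation 2-factor of a permutation snark on at most 36 vertices lies in a cycle double cover. There is no permutation snark of order 38, see~\cite{GRV}, and none of order 40, since a 2-factor with even cycles yields a 3-edge-colouring. The following is the only statement in this paper that relies on these computations.

\begin{corollary}
The least order of a permutation snark with a permutation $2$-factor lying in a cycle double cover is $42$. For $n \equiv 2 \pmod 8$, such a snark of order $n$ exists if and only if $n \ge 42$.
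\end{corollary}

\subsection{The smallest example}

A graph may have several permutation 2-factors. One might therefore try to save the statement by asking only that in every permutation snark, \emph{some} permutation 2-factor lie in no cycle double cover. This is false too.

\begin{theorem}
The only permutation $2$-factor of $G_5$ is $F_5$. Thus, every permutation $2$-factor of the permutation snark $G_5$ is a member of a $5$-cycle double cover.
\end{theorem}

\begin{proof}
Let $M$ be the set of spokes of an arbitrary permutation 2-factor of $G_5$. Then $M$ is a perfect matching and an edge-cut, so every cycle contains an even number of edges of $M$. The two cycles of the 2-factor have length 21, so every 5-cycle contains exactly two edges of $M$.

Consider a core. If $P_0$ had no edge in $M$, then $P_1$ and $P_2$ would have two each, and $a_2$ would be covered twice. So each of $P_0,P_1,P_2$ has exactly one edge in $M$. It follows that $r \notin M$, and that the edges of $M$ meeting the core form one of the four sets
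\[ \{x,\, b_1b_2,\, a_1a_2,\, b_3b_4\}, \qquad \{p,\, a_2a_3,\, a_1b_2,\, b_3b_4\}, \]
\[ \{q,\, b_2b_3,\, a_1a_2,\, a_3b_1\}, \qquad \{d,\, a_2b_4,\, a_1b_2,\, a_3b_1\}. \]
We say that the cell has \emph{type} $x$, $p$, $q$, or $d$, respectively.

In the ring, cell $i$ has type $p$ if and only if cell $i+1$ has type $x$. In this case the cycle
\[ b^i_1\; a^{i+1}_3\; a^{i+1}_2\; b^{i+1}_4\; b^{i+1}_3\; a^{i+1}_4\; b^i_4\; b^i_3\; b^i_2\; b^i_1 \]
has exactly three edges in $M$, namely $p_i$, $b^{i+1}_3b^{i+1}_4$, and $b^i_3b^i_4$, which is impossible. So every cell of the ring has type $q$ or $d$. As $q_i$ and $d_{i+1}$ share the vertex $a^{i+1}_4$, these four cells all have the same type. In either case no $z_i$ of the ring lies in $M$. Hence none of the edges $x_5 = r_2$, $p_5 = z_3$, $q_5 = z_1$ lies in $M$, and cell 5 has type $d$.

If the cells of the ring have type $q$, then the cycle $a^2_1\, a^5_3\, b^5_1\, a^3_4\, b^2_4\, a^2_2\, a^2_1$ has exactly three edges in $M$, namely $a^5_3b^5_1$, $q_2$, and $a^2_1a^2_2$. This is again impossible. So all five cells have type $d$. Then $uw \in M$, and $M$ is the set of spokes of $F_5$.
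\end{proof}

\section{Concluding remarks}
\label{sect:last}

\noindent \textbf{1. Orders congruent to 6 modulo 8.} It was also asked in~\cite{BGHM13} whether there is a permutation snark of order $6 \pmod 8$. We do not settle this, since every cell contributes eight vertices. Theorem~\ref{thm:main} does show that one cannot infer the 3-edge-colourability of a graph merely from a cycle double cover through a permutation 2-factor.

\smallskip

\noindent \textbf{2. The number of colours.} Compatible colourings can be defined with any number of colours, and a permutation 2-factor has one if and only if it lies in a cycle double cover. One with at most three colours exists precisely when the graph is 3-edge-colourable. For $F_k$ with $k \ge 5$, four colours are thus necessary and sufficient. We do not know whether there is a permutation 2-factor that has a compatible colouring, but none with four colours.

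\smallskip

\noindent \textbf{3. Girth.} Every core contains two 5-cycles, so the graphs $G_k$ have girth 5 and are not cyclically 6-edge-connected. We do not know whether any permutation snark has larger girth; see~\cite{GRV} for computational results.

\end{document}
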